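\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\grad}{\mathop{\mathrm{grad}}\nolimits}
\newcommand{\Jac}{\mathop{\mathrm{Jac}}\nolimits}
\newcommand{\lk}{\mathop{\mathrm{lk}}\nolimits}
\newcommand{\Baff}{{\mathcal{B}_\mathit{\!aff}}}
\newcommand{\Binf}{{\mathcal{B}_\infty}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\zero}{\{0\}}
\newcommand{\red}{{\mathit{\!red}}}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark*}{Remark}

\begin{document}
\title{\textbf{A short proof of the classification of plane polynomials
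with one critical value}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Consider a non-constant polynomial $f:\Cc^2\longrightarrow\Cc$, with fibers
$\F_c=f^{-1}(c)$. Away from finitely many values $f$ is a locally trivial
fibration, and the smallest set of values that must be removed is the
\emph{bifurcation set} $\B$. A value can belong to $\B$ for two reasons.
It may be the image of a zero of $\grad f$; such values form the set $\Baff$.
Or it may be \emph{critical at infinity}: there is no disk $D$ around it and no
compact set $K$ for which $f:f^{-1}(D)\setminus K\longrightarrow D$ is a locally
trivial fibration. Such values form the set $\Binf$, and (see \cite{HL})
$$\B=\Baff\cup\Binf.$$

Write $f\approx f'$ if $f'\circ\Phi=\Psi\circ f$ for some homeomorphisms $\Phi$
of $\Cc^2$ and $\Psi$ of $\Cc$. A.~Bodin \cite{Bo} classified the reduced
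polynomials with $\B\subset\zero$ up to this \emph{topological equivalence}.
We give a short proof of his theorem, with one line corrected.

\begin{theorem*}
Let $f:\Cc^2\longrightarrow\Cc$ be a reduced polynomial. Below,
$n,n',s,p,q$ are positive integers with $\gcd(p,q)=1$, the exponents
$\epsilon,\epsilon'$ are $0$ or $1$, and
\begin{gather*}
\sigma=x^sy+1,\qquad k(x)=\prod_{i=1}^{n'}(x+i),\qquad
g_\red(x)=\prod_{i=1}^n(x-i),\\
g(x)=\prod_{i=1}^n(x-i)^{m_i}\quad(1\le m_1\le\cdots\le m_n).
\end{gather*}
\begin{itemize}
\item If $\Baff=\Binf=\varnothing$, then
  \begin{itemize}
  \item[(1)] $f\approx x$.
  \end{itemize}
\item If $\Baff=\zero$ and $\Binf=\varnothing$, then one of the following holds:
  \begin{itemize}
  \item[(2)] $f\approx y\,g_\red(x)$;
  \item[(3)] $f\approx x^\epsilon\prod_{i=1}^n(x^p-iy)$, with $n\ge2$, and
             $\epsilon=1$ if $p=1$;
  \item[(4)] $f\approx x^\epsilon y^{\epsilon'}\prod_{i=1}^n(x^p-iy^q)$,
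             with $1<p<q$.
  \end{itemize}
\item If $\Baff=\varnothing$ and $\Binf=\zero$, then one of the following holds:
  \begin{itemize}
  \item[(5)] $f\approx x\prod_{i=1}^n(x^py^q-i)$;
  \item[(6)] $f\approx x\sigma\prod_{i=1}^n(x^p\sigma^q-i)$, with $pq>1$;
  \item[(7)] $f\approx x\sigma^\epsilon\prod_{i=1}^n(x^p-i\sigma^q)$,
             with $q>1$ if $\epsilon=0$;
  \item[(8)] $f\approx g_\red(x)\,(g(x)y+1)$, with $n>1$.
  \end{itemize}
\item If $\Baff=\Binf=\zero$, then one of the following holds:
  \begin{itemize}
  \item[(9)] $f\approx xy\prod_{i=1}^n(x^py^q-i)$, with $p<q$;
  \item[(10)] $f\approx g_\red(x)\,k(x)\,(g(x)y+1)$.
  \end{itemize}
\end{itemize}
Each polynomial of the list has the indicated sets $\Baff$ and $\Binf$, and no
two of them are topologically equivalent.
\end{theorem*}

The corrected line is (3). In the arXiv version of \cite{Bo} it reads
$x\prod_{i=1}^n(x^p-iy)$, with $n\ge2$ required only when $p=1$. In that form
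the statement is false. It omits $y(y-x^2)$, whose zero fiber consists of two
tangent smooth branches. It also lists both $x(x^2-y)$ and $y(x-1)$, which
become $xy$ in suitable coordinates. The other nine lines are unchanged.

Write $f\sim f'$ if $\Phi$ and $\Psi$ can be chosen to be polynomial
automorphisms. The classification up to this \emph{algebraic equivalence} goes
back to Abhyankar--Moh \cite{AM} and Suzuki \cite{S} for $\B=\varnothing$, to
Za\u{\i}denberg--Lin \cite{ZL} for irreducible $f$, and to Za\u{\i}denberg
\cite{Z1,Z2} in general; see also \cite{GP} for $\Baff=\varnothing$. Later
proofs for irreducible $f$ include \cite{NR} and \cite{P}, and \cite{K} deduces
the first of these theorems from the second. The proof in \cite{Bo} takes both
theorems as input. It then studies the monodromy and the Waldhausen
decomposition of a tube, and treats the possible zero fibers one at a time.
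It ends with resolution graphs and Puiseux expansions at infinity. We use none
of these results or tools.

Our starting point is due to Lin and Za\u{\i}denberg: the complement of $\F_0$
carries a $\Cc^*$-action that rescales $f$ (paragraph \ref{sec:pre}). The idea
of classifying $f$ as a quasi-invariant of this action is that of \cite{Z1},
which is, with \cite{Bo}, the closest earlier work. In general the action does
not extend to $\Cc^2$. The simplification is that we never examine its behavior
near $\F_0$. Unique factorization shows that all quasi-invariants are
polynomials in two of them, $u$ and $v$ (paragraph \ref{sec:quasi}). The
inequality $\deg\Jac(R,S)<\deg R+\deg S$ then determines $u$ and $v$ (paragraph
\ref{sec:alg}). As far as we know this argument is new; it treats the four
cases of the theorem at once. In paragraph \ref{sec:topo} we construct the
required homeomorphisms explicitly (compare the general criterion of
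\cite{BT}), and we separate the normal forms by linking numbers.

\section{Preliminaries}
\label{sec:pre}

Besides textbook algebraic geometry, we use the following classical facts. In
the first two, a \emph{family} is a smooth proper family of connected curves of
genus $\gamma$ with $\nu$ disjoint sections, where $2\gamma-2+\nu>0$.
\begin{itemize}
\item[(F1)] A holomorphic family over a simply connected base is induced by a
holomorphic map to Teichm\"uller space, and this space is a bounded domain
\cite{Be}, \cite[ch.~XV]{ACG}.
\item[(F2)] For two algebraic families over the same base, the scheme of
fiberwise isomorphisms is finite and unramified over the base
\cite{DM}, \cite[ch.~XII]{ACG}.
\item[(F3)] The embedded topological type of a reduced plane curve germ
determines the Puiseux pairs of its branches and their pairwise intersection
multiplicities \cite[\S8]{BK}.
\item[(F4)] If $F(u,v)$ is reduced and weighted homogeneous of weight $d$, for
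positive weights $q$ of $u$ and $p$ of $v$, then the curve $F=1$ has first
Betti number $(d/q-1)(d/p-1)$ \cite{MO}.
\end{itemize}

From now on $f$ is reduced and $\B\subset\zero$. Thus the fibers $\F_c$,
$c\neq0$, are smooth, reduced and mutually homeomorphic. We set
$U=\Cc^2\setminus\F_0$. The two lemmas of this paragraph are known. The second
is essentially \cite[lemma~5]{ZL}, and we follow the proof given in
\cite[lemma~8]{Z3}, adding the case of twisted annuli.

\begin{lemma}
\label{lem:family}
The fibers $\F_c$, $c\neq0$, are connected. The map $f:U\longrightarrow\Cc^*$
extends to a smooth projective morphism $X\longrightarrow\Cc^*$ such that
$X\setminus U$ is a finite unramified covering of $\Cc^*$.
\end{lemma}

\begin{proof}
By Bertini's theorem $f=P(f_0)$, where $P$ is a polynomial in one variable and
$f_0$ has connected generic fiber. If $P'(a)=0$, then $(f_0-a)^2$ divides
$f-P(a)$. As all fibers of $f$ are reduced, $\deg P=1$. So the $\F_c$,
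$c\neq0$, are connected, all with the same genus $\gamma$ and the same number
$\nu\ge1$ of punctures.

Extend $f$ to a projective morphism $X\longrightarrow\Cc^*$ with $X$ smooth,
and successively contract the $(-1)$-curves that lie in fibers and miss $U$.
The fiber $S$ over $c$ is connected, and it contains the closure $C$ of $\F_c$
with multiplicity one. Suppose that $S\neq C$. Then every component of $S$ has
negative self-intersection. A component $E\neq C$ is not a $(-1)$-curve, so
$K_X\cdot E\ge0$ by adjunction. This gives the contradiction
$$2\gamma-2=K_X\cdot S\ge K_X\cdot C=2p_a(C)-2-C^2>2\gamma-2.$$
Hence $S=C$ has arithmetic and geometric genus $\gamma$, and is smooth.
Finally $X\setminus U$ is a curve, because $U$ is affine. It meets every fiber
in exactly $\nu$ points, so it is unramified over $\Cc^*$.
\end{proof}

\begin{lemma}
\label{lem:action}
There are an algebraic $\Cc^*$-action on $U$ and an integer $d\ge1$ such that
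$f(\mu\cdot z)=\mu^df(z)$.
\end{lemma}

\begin{proof}
The connected finite unramified coverings of $\Cc^*$ are the maps
$\lambda\mapsto\lambda^d$. After such a base change, $X\setminus U$ consists of
$\nu$ disjoint sections.

Suppose that $2\gamma-2+\nu>0$. Pull the family back by
$\exp:\Cc\longrightarrow\Cc^*$. By (F1) and Liouville's theorem all its fibers
are isomorphic. Apply (F2) to our family and the constant one: the family
becomes trivial on a finite unramified covering of $\Cc^*$. So, for some $d$,
the surface $U$ is the quotient of $\F_1\times\Cc^*$ by deck transformations
$(z,\lambda)\mapsto(\theta_\lambda(z),\zeta\lambda)$ with $\zeta^d=1$, and
$f=\lambda^d$. The automorphism group of $\F_1$ is finite, so $\theta_\lambda$
does not depend on $\lambda$. Therefore the action
$\mu\cdot(z,\lambda)=(z,\mu\lambda)$ descends to $U$.

Otherwise $X$ is a $\Pp^1$-bundle and $\nu\le2$. If $X\setminus U$ is a union
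of sections, then $U$ is an affine line bundle, or a line bundle without its
zero section. Over $\Cc^*$ these are trivial, and the lemma follows. If not,
the same argument applies after the base change $f=\lambda^2$. Then $U$ is the
quotient of $\Cc^*\times\Cc^*$ by an involution
$(z,\lambda)\mapsto(c\lambda^j/z,-\lambda)$, which commutes with the action
$\mu\cdot(z,\lambda)=(\mu^jz,\mu^2\lambda)$.
\end{proof}

\section{Quasi-invariant polynomials}
\label{sec:quasi}

Let $A=\Cc[x,y]$. The action of lemma \ref{lem:action} makes $A[1/f]$ a
$\Zz$-graded domain. A non-zero polynomial $R\in A$ is \emph{quasi-invariant}
if it is homogeneous for this grading; its \emph{weight} is denoted by $w(R)$.
In particular $f$ is quasi-invariant and $w(f)\neq0$. Two facts follow at once.
\begin{itemize}
\item The quotients $R/f^N$, with $R$ quasi-invariant, span $A[1/f]$.
\item Every factor of a quasi-invariant is quasi-invariant (compare the terms
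of highest and of lowest weight in a product).
\end{itemize}
Let $\I$ be the set of irreducible quasi-invariants, up to constant factors.
We determine $\I$ by the divisor count familiar from the theory of graded
factorial rings \cite{M} and of $\Cc^*$-surfaces \cite{FZ}.

\begin{proposition}
\label{prop:primes}
There are polynomials $u,v$ and coprime integers $p,q\ge1$ such that the
elements of $\I$ are listed, without repetition, by one of the following:
\begin{itemize}
\item[(a)] $v$ and $u-\alpha$ $(\alpha\in\Cc)$, where $w(u)=0$;
\item[(b)] $u$, $v$ and $u^pv^q-\alpha$ $(\alpha\in\Cc^*)$, where $w(u^pv^q)=0$;
\item[(c)] $u$, $v$ and $u^p-\alpha v^q$ $(\alpha\in\Cc^*)$, where
$w(u^p)=w(v^q)$.
\end{itemize}
Consequently $f\in\Cc[u,v]$ and $A[1/f]=\Cc[u,v][1/f]$.
\end{proposition}

\begin{proof}
The last assertion follows from the first and the two facts above.

Let $H$ be the group of quotients of quasi-invariants, modulo constants. It is
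free abelian with basis $\I$, and $w(H)$ is a non-zero subgroup of $\Zz$.
Choose a quotient $e$ whose weight generates $w(H)$. The quotients of weight
zero form, with $0$, a field $K_0$, and $\Cc(x,y)=K_0(e)$ by the first fact.
The powers of $e$ have distinct weights, so $e$ is transcendental over $K_0$.
Hence $K_0$ has transcendence degree one, and $K_0=\Cc(t)$ by L\"uroth's
theorem. We are free to change $t$ by a M\"obius transformation.

Write $t=P_0/P_\infty$ with coprime quasi-invariants, and put
$P_\alpha=P_0-\alpha P_\infty$ for $\alpha\in\Cc$. The $P_\alpha$,
$\alpha\in\Pp^1$, are pairwise coprime quasi-invariants. The kernel of $w$ is
$K_0^*/\Cc^*$, which is generated by the quotients $P_\alpha/P_\infty$.
Therefore the group
$$G=H/\langle P_\alpha:\alpha\in\Pp^1\rangle\cong w(H)/w(P_\infty)\Zz$$
is cyclic. On the other hand, sorting the basis $\I$ gives
$$G=H'\oplus\bigoplus_{\alpha\in\Pp^1}G_\alpha .$$
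Here $H'$ is free on the elements of $\I$ that divide no $P_\alpha$. The group
$G_\alpha$ is zero if $P_\alpha$ is constant. If $P_\alpha$ has $l\ge1$
irreducible factors, with multiplicities $e_1,\dots,e_l$, then
$G_\alpha\cong\Zz^{l-1}\oplus\Zz/\gcd(e_1,\dots,e_l)\Zz$.

\paragraph{First case.}
Some $P_\alpha$ is constant, say $P_\infty=1$. Then $G\cong\Zz$, so one summand
is $\Zz$ and the others vanish. If this summand is $H'$, we obtain (a) with
$u=t$. Otherwise we may assume that it is $G_0$. Then $t=u^pv^q$ with
$\gcd(p,q)=1$, every other $t-\alpha$ is irreducible, and we obtain (b).

\paragraph{Second case.}
No $P_\alpha$ is constant. Then the $P_\alpha$ are linearly independent in $H$,
so $P_\infty$ is not in the kernel of $w$, and $G$ is finite cyclic. Hence
$H'=0$ and $P_\alpha=R_\alpha^{e_\alpha}$, with $R_\alpha$ irreducible and the
$e_\alpha$ pairwise coprime. It remains to show that at most two of the
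$e_\alpha$ exceed $1$; we can then arrange that $e_\alpha=1$ for
$\alpha\neq0,\infty$, which is (c).

We use the standard argument on multiple fibers. Suppose that
$\alpha_1,\alpha_2,\alpha_3$ have exponents $e_1,e_2,e_3\ge2$, and let $V$ be
the complement in $\Cc^2$ of the three curves $R_{\alpha_j}=0$. The map
$t:V\longrightarrow\Pp^1\setminus\{\alpha_1,\alpha_2,\alpha_3\}$ has
irreducible fibers, so it is onto on fundamental groups. As $\Cc^2$ is simply
connected, $\pi_1(V)$ is normally generated by meridians of the three curves.
The $j$-th meridian is sent to a conjugate of $\delta_j^{e_j}$, where
$\delta_j$ is a loop around $\alpha_j$. So the triangle group
$$\langle\,\delta_1,\delta_2,\delta_3\mid
\delta_1^{e_1}=\delta_2^{e_2}=\delta_3^{e_3}=\delta_1\delta_2\delta_3=1\,\rangle$$
is trivial. This is false: it maps onto the group generated by the rotations of
angle $2\pi/e_j$ about the vertices of a spherical, Euclidean or hyperbolic
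triangle with angles $\pi/e_j$.
\end{proof}

\section{Algebraic classification}
\label{sec:alg}

By proposition \ref{prop:primes}, the map $(u,v):\Cc^2\longrightarrow\Cc^2$ is
birational. We recover it from its Jacobian $J=\Jac(u,v)$. The next lemma is a
well-known property of birational endomorphisms of the plane (compare
\cite{D}); for constant $J$ it is Keller's theorem.

\begin{lemma}
\label{lem:birational}
Let $u,v\in A$ generate the field $\Cc(x,y)$, and let $J=\Jac(u,v)$.
\begin{itemize}
\item[(i)] The functions $u$ and $v$ are constant on each irreducible component
of the curve $J=0$.
\item[(ii)] If every irreducible factor of $J$ has the form $u-\alpha$, then
$A=\Cc[u,y']$ for some $y'$, and $v=g(u)y'+h(u)$ for polynomials $g,h$ with
$g(u)$ a constant multiple of $J$.
\end{itemize}
\end{lemma}

\begin{proof}
By Zariski's main theorem, $(u,v)$ is an open embedding on the set of points
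that are isolated in their fibers. In particular $J$ does not vanish on this
set, which proves (i).

We prove (ii) by induction on $\deg J$. If $J$ is constant, $(u,v)$ is an open
embedding. Its image is affine, so the complement of the image is empty or a
curve. The equation of such a curve would give a non-constant unit of $A$.
Hence $(u,v)$ is an automorphism. Otherwise let $u-\alpha$ be an irreducible
factor of $J$. By (i), $v=(u-\alpha)v_1+c$ with $v_1\in A$ and $c\in\Cc$. The
pair $u,v_1$ generates $\Cc(x,y)$ and has Jacobian $J/(u-\alpha)$, so the
induction hypothesis applies to it.
\end{proof}

We can now derive the list of \cite{Z1} and \cite{Bo}.

\begin{proposition}
\label{prop:alg}
In suitable polynomial coordinates, $f=F(x,\,g(x)y+h(x))$, where $g\neq0$ and
$F(u,v)$ has one of the following forms:
\begin{itemize}
\item[(a)] $F=r(u)\,v$, where $r\neq0$ has simple roots, and every root of $g$
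is a root of $r$ but not of $h$;
\item[(b)] $F=c\,u^\epsilon v^{\epsilon'}\prod_{i=1}^n(u^pv^q-\alpha_i)$,
where $\epsilon q\neq\epsilon'p$;
\item[(c)] $F=c\,u^\epsilon v^{\epsilon'}\prod_{i=1}^n(u^p-\alpha_iv^q)$.
\end{itemize}
In (b) and (c) we have $n\ge1$, $c\neq0$, $\gcd(p,q)=1$, and the $\alpha_i$ are
distinct and non-zero. Moreover, in these two cases either $g=1$ and $h=0$, or
$g=x^s$ with $s\ge1$, $h(0)\neq0$ and $\epsilon=1$.

Conversely, each of these polynomials is reduced and has $\B\subset\zero$.
\end{proposition}

\begin{proof}
Take $u,v$ as in proposition \ref{prop:primes}. Then $f=F(u,v)$, where $F$ is a
product of distinct members of the list $\I$. The condition $w(f)\neq0$ says
that $v$ divides $F$ in case (a), and that $\epsilon q\neq\epsilon'p$ in case
(b). Since $x$ and $y$ lie in $\Cc[u,v][1/f]$, the chain rule shows that $J$ is
a unit of $A[1/f]$. So every irreducible factor of $J$ divides $f$ and belongs
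to $\I$.

\paragraph{Case (a).}
If $v$ divided $J$, it would divide some $u-\alpha$ by lemma
\ref{lem:birational}(i), which it does not. Hence lemma
\ref{lem:birational}(ii) applies, and we take $u,y'$ as coordinates. The roots
of $g$ are roots of $r$ because the factors of $J$ divide $f$. They are not
roots of $h$ because no $u-\alpha$ divides $v$.

\paragraph{Cases (b) and (c).}
All degrees are taken with respect to $x,y$. Let $R\in\I$ divide $J$, and let
$R_u,R_v$ be its partial derivatives as an element of $\Cc[u,v]$. Then
$$R_uJ=\Jac(R,v),\qquad R_vJ=\Jac(u,R).$$
The right-hand sides have degree less than $\deg R+\deg v$ and $\deg u+\deg R$
respectively, and $\deg J\ge\deg R$. Therefore
\begin{equation}
\tag{$*$}
\deg R_u<\deg v,\qquad \deg R_v<\deg u .
\end{equation}
This excludes $R=u^pv^q-\alpha$, for which $R_u$ is a non-zero multiple of $v$.
It also excludes $R=u^p-\alpha v^q$ with $p,q\ge2$, for which it gives
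$$\deg u\le\deg R_u<\deg v\le\deg R_v<\deg u.$$
If $R=u^p-\alpha v^q$ with $p=1$ or $q=1$, we can take $R$ as the new $u$ or
the new $v$; the list (c) keeps its form. So, after exchanging $u$ and $v$ if
necessary, either $J$ is constant or $u$ divides $J$.

In the latter case $J$ has no other irreducible factor $R$. Indeed
$\Jac(u,R)=R_vJ$ would then be a non-zero multiple of $uR$ of degree less than
$\deg(uR)$. Thus $J$ is a constant multiple of $u^s$, with $s\ge0$. Lemma
\ref{lem:birational}(ii) gives coordinates in which $u=x$ and $v=x^sy+h(x)$.
If $s=0$ we take $v$ as the new $y$. If $s\ge1$, then $\epsilon=1$ because $u$
divides $f$, and $h(0)\neq0$ because $u$ does not divide $v$. Finally, if
$n=0$ then $f$ is a constant multiple of $x$, $y$ or $xv$, and these come
under (a).

\paragraph{Converse.}
The map $(x,y)\mapsto(x,g(x)y+h(x))$ is an isomorphism outside the lines
$g(x)=0$, and $f$ vanishes to order one on these lines. So $f$ is reduced, and
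$f:U\longrightarrow\Cc^*$ is identified with $F:\{F\neq0\}\longrightarrow\Cc^*$.
This is a locally trivial fibration, because $F$ has non-zero weight for a
linear $\Cc^*$-action.
\end{proof}

\begin{remark*}
The only irreducible polynomials in proposition \ref{prop:alg} are, up to
algebraic equivalence, $x$ and $x^p-y^q$. So the cases treated in \cite{AM},
\cite{S} and \cite{ZL} are recovered along the way.
\end{remark*}

\section{Topological classification}
\label{sec:topo}

We first reduce the polynomials of proposition \ref{prop:alg} to the list of
the theorem, working in the $(u,v)$-plane. The \emph{roots} of $F$ are the
roots of $r$ in case (a), and the $\alpha_i$ in cases (b) and (c); we write
$\alpha_i$ for them in all cases. Let $\tilde F$ be obtained from $F$ by
replacing the leading constant by $1$ and the $\alpha_i$ by any distinct
numbers $\tilde\alpha_i$, non-zero in cases (b) and (c). A \emph{vertical line}
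of $F$ is a line $u=\text{const}$ on which $F$ vanishes.

\begin{lemma}
\label{lem:roots}
There is a homeomorphism $\Phi$ of the plane with $\tilde F\circ\Phi=F$ that
maps each vertical line of $F$ onto the corresponding line of $\tilde F$. It is
biholomorphic near every point of these lines, except perhaps the origin in
case (c).
\end{lemma}

\begin{proof}
Choose a homeomorphism $\psi$ of $\Pp^1$ that is the translation by
$\tilde\alpha_i-\alpha_i$ near each $\alpha_i$ and the identity near $\infty$.
In cases (b) and (c), let it also be the identity near $0$. In case (a) take
$$\Phi(u,v)=\big(\psi(u),\ v\,r(u)/\tilde r(\psi(u))\big).$$

In the other two cases we can write
$$F=c\,u^\epsilon v^m\prod_i(t-\alpha_i),\qquad t=u^pv^{q'},$$
where $(m,q')=(\epsilon',q)$ in case (b) and $(m,q')=(\epsilon'+nq,-q)$ in case
(c). In both cases $pm-\epsilon q'\neq0$. Consider the equations
$$\rho_1^{\,p}\rho_2^{\,q'}=\frac{\psi(t)}{t},\qquad
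\rho_1^{\,\epsilon}\rho_2^{\,m}=c\prod_i\frac{t-\alpha_i}{\psi(t)-\tilde\alpha_i}.$$
The right-hand sides extend to continuous maps $\Pp^1\longrightarrow\Cc^*$,
holomorphic near $0$. They have continuous logarithms, since $\Pp^1$ is simply
connected. Solving the linear system for $\log\rho_1$ and $\log\rho_2$ gives
continuous solutions $\rho_1,\rho_2:\Pp^1\longrightarrow\Cc^*$, holomorphic
near $0$. Put
$$\Phi(u,v)=\big(\rho_1(t)u,\ \rho_2(t)v\big),\qquad\Phi(0,0)=(0,0).$$
This map is continuous because the $\rho_j$ are bounded. The two equations say
that $t\circ\Phi=\psi\circ t$ and $\tilde F\circ\Phi=F$. The inverse has the
same form, with $1/(\rho_j\circ\psi^{-1})$ in place of $\rho_j$. Finally $t=0$
on the line $u=0$, apart from the origin in case (c), so $\Phi$ is
biholomorphic near these points.
\end{proof}

For a vertical line $L$ of $F$, let $L^\circ$ be the set of points of $L$ where
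$dF\neq0$. It is all of $L$ in case (b) with $\epsilon'=0$, and
$L\setminus\{v=0\}$ otherwise.

\begin{lemma}
\label{lem:germs}
Let $\Gamma,\Gamma'$ be germs of smooth curves, transverse to $L$ at points
$z,z'$ of $L^\circ$. There is a homeomorphism of the plane that preserves $F$
and $L$, is the identity near the other vertical lines, is biholomorphic near
$z$, and carries $\Gamma$ to $\Gamma'$.
\end{lemma}

\begin{proof}
Join $z$ to $z'$ by a polygonal path in $L^\circ$. Treating one edge at a time,
we may assume that the segment $[z,z']$ lies in $L^\circ$. Near this segment
$(F,v)$ are holomorphic coordinates, in which the germs are graphs $v=\beta(F)$
and $v=\beta'(F)$ of two holomorphic functions $\beta,\beta'$. Multiply the
vector field $(\beta'(F)-\beta(F))\,\partial/\partial v$ by a smooth real
function with small compact support, equal to $1$ near the segment. Its flow at
time one preserves $F$, and near $z$ it is
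$(F,v)\mapsto(F,\,v+\beta'(F)-\beta(F))$.
\end{proof}

\begin{proposition}
\label{prop:top}
Let $f=F(x,g(x)y+h(x))$ be as in proposition \ref{prop:alg}. Let $\tilde g$ be
the monic polynomial whose roots correspond to those of $g$, with the same
multiplicities. Then $f\approx\tilde F(x,\tilde g(x)y+\tilde h)$ with
$\tilde h=1$. In case (b) with $\epsilon'=0$, the same holds with $\tilde h=0$.
\end{proposition}

\begin{proof}
For each root $\alpha$ of $g$, the line $L=\{u=\alpha\}$ is a vertical line of
$F$, and $(\alpha,h(\alpha))\in L^\circ$. Let $\tilde L=\{u=\tilde\alpha\}$ be
the corresponding line of $\tilde F$; then
$(\tilde\alpha,\tilde h)\in\tilde L^\circ$. Apply lemma \ref{lem:roots}, and
then lemma \ref{lem:germs} once for each $\alpha$. We obtain a homeomorphism
$\Phi=(\tilde u,\tilde v)$ with $\tilde F\circ\Phi=F$ and $\Phi(L)=\tilde L$.
It is biholomorphic near $(\alpha,h(\alpha))$, and it carries the germ of
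$v=h(u)$ at this point to the germ of $v=\tilde h$.

Substitute $(u,v)=(x,g(x)y+h(x))$ and put
$$\tilde x=\tilde u,\qquad\tilde y=(\tilde v-\tilde h)/\tilde g(\tilde u).$$
This defines a homeomorphism from $\{g(x)\neq0\}$ to
$\{\tilde g(\tilde x)\neq0\}$ that transforms $f$ into the required polynomial.
Near $(\alpha,h(\alpha))$, the functions $\tilde v-\tilde h$ and
$\tilde g(\tilde u)$ are equal to $v-h(u)$ and $g(u)$ up to holomorphic units.
Hence, near the line $x=\alpha$, the function $\tilde y$ is $y$ times a
holomorphic function. So our map extends continuously to $\Cc^2$. By symmetry
its inverse does too.
\end{proof}

We now go through the three cases, taking $\tilde\alpha_i=i$ unless otherwise
stated.

\paragraph{Case (a).}
If $g$ is constant, $g(x)y+h(x)$ is a coordinate, and we get (1) or (2).
Otherwise send the roots of $g$ to $1,\dots,n$ in order of increasing
multiplicity, and the other roots of $r$ to $-1,\dots,-n'$. We get (8) or (10),
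unless $n=1$ and $n'=0$. In that case we get a polynomial algebraically
equivalent to $x(x^{m_1}y-1)$, which is in (5).

\paragraph{Case (b).}
If $g=1$ we get (5) or (9), after exchanging $x$ and $y$ if necessary. If
$g=x^s$ and $\epsilon'=1$ we get (6). If $g=x^s$ and $\epsilon'=0$, the choice
$\tilde h=0$ gives $x\prod_i(x^{p+qs}y^q-i)$, which is in (5).

\paragraph{Case (c).}
If $g=x^s$ we get (7), unless $q=1$ and $\epsilon'=0$. In that case first
replace $v$ by $v-u^p/\alpha_1$, which does not change $h(0)$. This brings us
to $\epsilon'=1$ if $n>1$, and to case (a) if $n=1$.

If $g=1$, we may assume by symmetry that $1<p<q$ or $q=1$. The first
possibility gives (4). Let $q=1$. If $p=1$, then $f$ is a product of distinct
linear forms, and a linear change of coordinates gives $\epsilon=1$ and
$\epsilon'=0$. If $p>1$, a substitution $y\mapsto y+\lambda x^p$ gives
$\epsilon'=0$. We then get (3) if $n\ge2$, and otherwise $f\sim x$ or
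$f\sim xy$, which fall under (1) and (2).

\medskip

Thus $f$ is equivalent to a polynomial of the list, by an equivalence that
preserves the zero fiber. Such an equivalence preserves $\Binf$ by definition,
and $\Baff$ by (F3). The next lemma therefore shows that $f$ falls in the
correct part of the list.

\begin{lemma}
\label{lem:values}
The critical values of the polynomials (1)--(10) are as follows.
\begin{center}
\begin{tabular}{|c|c|c|}\cline{2-3}
\multicolumn{1}{c|}{} & $\Baff=\varnothing$ & $\Baff=\zero$\\ \hline
$\Binf=\varnothing$ & (1) & (2), (3), (4)\\ \hline
$\Binf=\zero$ & (5), (6), (7), (8) & (9), (10)\\ \hline
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
All of them have $\B\subset\zero$ by proposition \ref{prop:alg}. By inspection,
$\F_0$ is smooth in the first column and singular in the second.

In the first row, $\|\grad f\|$ is bounded away from zero outside a compact
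set. For (2) this holds because $g_\red$ has simple roots. For (3) and (4) it
holds because the partial derivatives are weighted homogeneous, with positive
weights, and vanish together only at the origin. The flow of
$\overline{\grad f}/\|\grad f\|^2$ then trivializes $f$ at infinity \cite{Br},
so $\Binf=\varnothing$.

In the second row $\F_0$ is disconnected, so there is a continuous surjection
$\chi:\F_0\longrightarrow\{0,1\}$. Extend it to a locally constant function
$\chi_1$ on a neighborhood of $\F_0$. Suppose that $0\notin\Binf$, with $D$ and
$K$ as in the definition. A trivialization extends $\chi|_{\F_0\setminus K}$ to
a locally constant function $\chi_2$ on $f^{-1}(D)\setminus K$. Take a closed
ball $B$ with $K$ in its interior. By compactness, for small $c\neq0$ the
function $\chi_1$ is defined on $\F_c\cap B$ and agrees with $\chi_2$ on
$\F_c\cap\partial B$. Gluing them gives a continuous map
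$\F_c\longrightarrow\{0,1\}$. It is onto for small $c$, because every component
of $\F_0$ is unbounded. This contradicts lemma \ref{lem:family}.
\end{proof}

The following proposition completes the proof of the theorem.

\begin{proposition}
\label{prop:distinct}
Two different polynomials of the list are not topologically equivalent.
\end{proposition}

\begin{proof}
An equivalence preserves $\B$. This sets (1) apart, and for the other
polynomials it forces $\Psi(0)=0$. So $\Phi$ matches the zero fibers and the
generic fibers. By (F3) it matches the singular points of the zero fibers,
hence also their irreducible components. We show that $f$ can be read from such
data.

\paragraph{Connected zero fiber.}
These are the families (2), (3) and (4), and (F3) suffices. In (2) the
singularities are $n$ nodes. In (3) and (4) there is a single singular point,
which is not a node. In (3) it has $n\ge2$ smooth branches with pairwise
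intersection multiplicity $p$, and $\epsilon$ further smooth branches
transverse to them (with $\epsilon=1$ if $p=1$). In (4) it has $n$ singular
branches of type $(p,q)$. It has a smooth branch meeting them with multiplicity
$q$ exactly when $\epsilon=1$, and one meeting them with multiplicity $p$
exactly when $\epsilon'=1$.

\paragraph{Disconnected zero fiber.}
Call a component of $\F_0$ a \emph{disk} if it is homeomorphic to $\Cc$.
Among the smooth zero fibers, those of (5), (6), (7) consist of one disk and
some annuli, and those of (8) contain at least two disks. Among the singular
ones, two disks meet in (9) but not in (10).

To go further we use the linking numbers of the link at infinity (compare
\cite{N}). Let $E,E'$ be two distinct ends of $\F_0$, regarded as disjoint
properly embedded half-cylinders. Close each of them by a compact $2$-chain.
The two locally finite cycles so obtained meet in a compact set, and their
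intersection number does not depend on the chains. Its absolute value
$\lk(E,E')$ is preserved by $\Phi$.

If $E$ is the end of a line $x=\alpha$, then $\lk(E,E')$ is the absolute value
of the winding number of $x-\alpha$ around $E'$. More generally, suppose that
$x\to\alpha$ along $E$ and that $y$ has a pole of order $b$ there. Then $E$ can
be closed inside a thin tube $|x-\alpha|\le\eta$, where it is homologous to $b$
times the line $x=\alpha$. Hence $\lk(E,E')=0$ if $x$ has another finite limit
along $E'$, and $\lk(E,E')=ab$ if $x$ has a pole of order $a$ at $E'$.

In (8) and (10), the only component that is not a disk is $g(x)y+1=0$. The
non-zero linking numbers between pairs of its ends are $m_1,\dots,m_n$, and
$n'$ is the number of nodes. In (9) there are $n$ annuli, and an end of any of
them has linking numbers $p$ and $q$ with the two disks. These data determine
$f$ in the three families.

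In (5), (6) and (7), each annulus has a parameter $\tau\in\Cc^*$ such that
$x=\tau^a$ and $y$ has a pole of some order $b$ at $\tau=0$. Either end of the
annulus has linking number $a$ with the disk, and the two ends have linking
number $ab$ with each other. So the pair $(a,b)$ is an invariant. Using
$y=(\sigma-1)/x^s$ we find:
\medskip
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
annulus & $x^py^q=i$ & $\sigma=0$ & $x^p\sigma^q=i$ & $x^p=i\sigma^q$\\ \hline
$(a,b)$ & $(q,p)$ & $(1,s)$ & $(q,p+qs)$ & $(q,qs)$\\ \hline
\end{tabular}
\end{center}
\medskip
A non-coprime pair occurs exactly in (7) with $q>1$. Two different pairs occur,
and both are coprime, exactly in (6), where $(1,s)$ is the one with the smaller
second entry. Thus the pairs, counted with repetition, determine $f$ with two
exceptions. They do not give $p$ in (7). Also, (7) with $q=\epsilon=1$ has the
same pairs as the polynomial $x\prod_{i=1}^{n+1}(x^sy-i)$ of (5).

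The generic fiber settles both points. For (7) it is isomorphic to the curve
$uv^\epsilon\prod_i(u^p-iv^q)=1$. By (F4), with $d=q+\epsilon p+npq$, its first
Betti number is
$$\Big(n+\frac{\epsilon}{q}\Big)\big(q+p\,(nq+\epsilon-1)\big).$$
Since $nq+\epsilon\ge2$, this number determines $p$. For $q=\epsilon=1$ it
equals $(n+1)(1+pn)>n+1$. On the other hand, $x^sy$ identifies the generic
fiber of $x\prod_{i=1}^{n+1}(x^sy-i)$ with $\Cc$ minus $n+1$ points, whose
first Betti number is $n+1$.
\end{proof}

\end{document}
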